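\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decay for the quasi-geostrophic equation by truncation]
{Decay of weak solutions to the 2D dissipative quasi-geostrophic equation by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niche and Schonbek proved that weak solutions to the 2D dissipative quasi-geostrophic equation with data in $L^2$ tend to zero in $L^2$. We give a short proof that separates the small values of the solution from the large ones, instead of separating frequencies. A convex functional controls the small values, and Sobolev's inequality controls the large ones. The proof applies to every weak solution in the energy class, with no energy inequality assumed. The same truncation gives the decay rates for data in $L^p\cap L^2$ and the decay of the $L^q$ norms, and we recover the other theorems of Niche and Schonbek as well.
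\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\frac12<\alpha\le1$ and $\Lambda=(-\Delta)^{1/2}$. The dissipative quasi-geostrophic equation for a scalar $\theta(x,t)$, with $x\in\R^2$ and $t>0$, is
\begin{equation}\label{qg}
\theta_t+u\cdot\nabla\theta+\Lambda^{2\alpha}\theta=0,\qquad
u=-\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(\cdot,0)=\theta_0 .
\end{equation}
It models the temperature on the boundary of a rapidly rotating fluid; see Constantin, Majda and Tabak \cite{CMT}. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$ and $m=\frac{2}{2\alpha-1}$ is the scale invariant Lebesgue exponent.

Global weak solutions for $\theta_0\in L^2$, and the maximum principle in $L^p$, are due to Resnick \cite{R}. For $\theta_0\in L^1\cap L^2$, Constantin and Wu \cite{CW} obtained
\[
\|\theta(t)\|_2\le C(1+t)^{-\frac1{2\alpha}}
\]
by Schonbek's Fourier splitting method \cite{S}. C\'ordoba and C\'ordoba \cite{CC} and Ju \cite{J} derived decay in $L^p$ from the positivity of the dissipative term, for data that also lie in a space of smaller exponent. Data that are only in $L^2$ were treated by Niche and Schonbek \cite{NS}. Following Ogawa, Rajopadhye and Schonbek \cite{ORS}, they estimate the low and the high frequencies through two generalized energy inequalities, and they reach weak solutions by retarded mollifiers. Later work includes Benameur and Blel \cite{BB} on more regular solutions, Niche and Schonbek \cite{NS2} on the decay character, and Amara \cite{A}, who uses a fixed frequency cut-off for an anisotropic version of \eqref{qg}. Any separation of frequencies requires a bound for the energy that the nonlinear term carries across the cut-off.

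The purpose of this note is a proof of the main result of \cite{NS} that needs no such bound. Weak solutions are defined in Section \ref{s:weak}. They are not required to satisfy an energy inequality or to come from a particular approximation.

\begin{Theorem}\label{t1}
Every weak solution to \eqref{qg} with $\theta_0\in L^2$ satisfies
\[
\lim_{t\to\infty}\|\theta(t)\|_2=0 .
\]
\end{Theorem}

\begin{Theorem}\label{t2}
Given $r,\eps,T>0$, there is $\theta_0$ with $\|\theta_0\|_2=r$ such that every weak solution with this datum satisfies $\|\theta(T)\|_2\ge(1-\eps)r$.
\end{Theorem}

The idea behind Theorem \ref{t1} is that incompressible transport does not change the distribution of the values of $\theta$. We therefore cut at a height $\lambda$ and write
\[
\theta^2=H_\lambda(\theta)+(|\theta|-\lambda)_+^2 .
\]
The function $H_\lambda$ is convex, so $\int H_\lambda(\theta(t))$ never exceeds its initial value, which is small when $\lambda$ is small. The second term is at most $|\theta|^3/\lambda$, whose integral is controlled by the dissipation. This is the whole argument. Theorem \ref{t2} follows by testing the equation against a rescaled datum; the rescaling is the one used in \cite{S,NS}.

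Applying Nash's inequality to the second term gives a rate.

\begin{Theorem}\label{t3}
Let $\theta_0\in L^p\cap L^2$ with $1\le p<2$. Every weak solution satisfies
\[
\|\theta(t)\|_2\le C\,(\|\theta_0\|_p+\|\theta_0\|_2)\,(1+t)^{-\frac1{2\alpha}(\frac2p-1)},\qquad C=C(\alpha,p).
\]
\end{Theorem}

In \cite{NS} this is proved for one weak solution, by way of a preliminary logarithmic rate. Here it comes from a choice of $\lambda$ in a single inequality.

The last two results concern higher norms. Put $\sigma(q)=\frac1\alpha(\frac1m-\frac1q)$.

\begin{Theorem}\label{t4}
For every $\theta_0\in L^m$ there is a global solution of the integral form \eqref{mild} of \eqref{qg} such that, for $m\le q<\infty$,
\[
t^{\sigma(q)}\theta\in BC((0,\infty),L^q),\qquad
t^{\frac1{2\alpha}+\sigma(q)}\nabla\theta\in BC((0,\infty),L^q).
\]
If $\theta_0\in L^2\cap L^m$, every weak solution has these properties.
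\end{Theorem}

\begin{Theorem}\label{t5}
Let $\theta_0\in L^2$. Every weak solution satisfies
\[
\|\theta(t)\|_q\le C\|\theta_0\|_2\,t^{-\frac1\alpha(\frac12-\frac1q)},\qquad 2\le q\le\infty,\quad t>0 .
\]
In particular, for $m\le q<\infty$ and $t\ge1$,
\[
\|\theta(t)\|_q\le C\|\theta_0\|_2\,t^{\frac1q\frac{4\alpha-3}{\alpha(2\alpha-1)}-1+\frac1{2\alpha}} .
\]
\end{Theorem}

In \cite{NS}, Theorem \ref{t4} is proved for small data by Kato's iteration \cite{K}, and the second estimate of Theorem \ref{t5} is proved for $\theta_0\in L^2\cap L^m$ and large $t$. We claim no novelty for the removal of these restrictions. For large data in $L^m$ see Carrillo and Ferreira \cite{CF} and May and Zahrouni \cite{MZ}. The $L^2$--$L^\infty$ estimate for $\alpha=\frac12$ is due to Caffarelli and Vasseur \cite{CV}.

\begin{Remark}
The tools are known. Monotonicity of convex functionals for smooth solutions goes back to \cite{R,CC}. Its extension to weak solutions uses the commutator of DiPerna and Lions \cite{DL}, written with two increments as in Constantin, E and Titi \cite{CET}. Yuzbasioglu \cite[Remark 2.2 and Proposition 2.6]{Y} carries out this step for $\alpha=\frac12$ on the torus, and uses the same function $H_\lambda$ (Huber's function) with $\lambda\to\infty$ to obtain energy estimates. Lemma \ref{l:nash} is Nash's argument \cite{N} applied to a truncation, and Lemma \ref{l:pq} is De Giorgi's iteration, as in \cite{CV}. Our contribution is to obtain decay from $H_\lambda$ with $\lambda\to0$, which we have not seen in the literature on \eqref{qg}.
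\end{Remark}

Section \ref{s:prelim} contains the one lemma on which Theorem \ref{t1} rests. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s:l2}, Theorem \ref{t3} in Section \ref{s:lp}, and Theorems \ref{t4} and \ref{t5} in Section \ref{s:lq}. No result of \cite{NS} is used.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak solutions}\label{s:weak}
A \emph{weak solution} is a function $\theta$ that belongs to $L^\infty(0,T;L^2)\cap L^2(0,T;H^\alpha)$ for every $T$ and satisfies
\begin{equation}\label{weak}
\langle\theta(t),\varphi\rangle=\langle\theta_0,\varphi\rangle
+\int_0^t\big(\langle u\theta,\nabla\varphi\rangle-\langle\theta,\Lambda^{2\alpha}\varphi\rangle\big)\,d\tau
\end{equation}
for all $t\ge0$ and all Schwartz functions $\varphi$. Asking for all $t$ only selects the weakly continuous representative. Resnick \cite{R} proved that a weak solution exists for every $\theta_0\in L^2$. Note that $\nabla\cdot u=0$ and $|\hat u|=|\hat\theta|$.

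\subsection{Convex functionals}
Write $\delta_hf(x)=f(x)-f(x-h)$ and $\D(f,g)=\langle\Lambda^\alpha f,\Lambda^\alpha g\rangle$. Thus $\D(f,g)=\int\nabla f\cdot\nabla g$ if $\alpha=1$, and
\[
\D(f,g)=c_\alpha\iint\frac{\delta_hf\;\delta_hg}{|h|^{2+2\alpha}}\,dx\,dh,\qquad c_\alpha>0,
\]
if $\alpha<1$. Call $\beta:\R\to\R$ \emph{admissible} if it is Lipschitz and non-decreasing and $\beta(0)=0$. The formulas for $\D$ show that, for admissible $\beta,\tilde\beta$ and $f\in H^\alpha$,
\begin{equation}\label{pos}
\D(\beta(f),\tilde\beta(f))\ge0,\qquad
\|\beta(f)\|_{H^\alpha}\le \operatorname{Lip}(\beta)\,\|f\|_{H^\alpha}.
\end{equation}
An example is the truncation $T_\lambda(z)=\max(-\lambda,\min(z,\lambda))$, for $\lambda>0$.

\begin{Lemma}\label{l:main}
Let $\theta$ be a weak solution, let $\beta$ be admissible and let $\Phi(z)=\int_0^z\beta$. Then for all $t\ge0$
\begin{equation}\label{balance}
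\int\Phi(\theta(t))\,dx+\int_0^t\D(\beta(\theta),\theta)\,d\tau=\int\Phi(\theta_0)\,dx .
\end{equation}
In particular, by \eqref{pos}, $\int\Phi(\theta(t))\,dx$ is non-increasing.
\end{Lemma}

\begin{proof}
For a smooth solution one multiplies \eqref{qg} by $\beta(\theta)$ and notes that $\int u\cdot\nabla\Phi(\theta)=0$. For a weak solution we mollify first. Let $\theta_\eps=\eta_\eps*\theta$, where $\eta_\eps$ is a standard mollifier in $x$. By \eqref{weak}, $\theta_\eps$ is locally Lipschitz in $t$ with values in $L^2$, and
\[
\partial_t\theta_\eps+u\cdot\nabla\theta_\eps+\Lambda^{2\alpha}\theta_\eps=r_\eps,\qquad
r_\eps(x)=\int\nabla\eta_\eps(h)\cdot\delta_hu(x)\;\theta(x-h)\,dh .
\]
Since $\nabla\cdot u=0$, we have $\int\nabla\eta_\eps(h)\cdot\delta_hu\,dh=0$, so $\theta(x-h)$ may be replaced by $-\delta_h\theta(x)$ in $r_\eps$. By Plancherel's theorem, $\|\delta_hu\|_2=\|\delta_h\theta\|_2\le C|h|^\alpha\|\Lambda^\alpha\theta\|_2$. Hence
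\[
\|r_\eps\|_1\le C\eps^{2\alpha-1}\|\Lambda^\alpha\theta\|_2^2,
\]
and $r_\eps\to0$ in $L^1((0,t)\times\R^2)$.

Suppose $\beta$ is bounded, and multiply by $\beta(\theta_\eps)$. The transport term integrates to zero because $\Phi(\theta_\eps)\in H^1$. We obtain \eqref{balance} for $\theta_\eps$, with the error $\iint\beta(\theta_\eps)r_\eps$, which tends to zero. Now $\theta_\eps\to\theta$ in $L^2$ at every time, and strongly in $L^2(0,t;H^\alpha)$. By \eqref{pos}, $\beta(\theta_\eps)\to\beta(\theta)$ weakly in the latter space. This proves \eqref{balance}.

For general $\beta$, apply this to $T_k\circ\beta$ and let $k\to\infty$. The first and last terms converge by monotone convergence. The middle one converges because $T_k(\beta(\theta))\to\beta(\theta)$ weakly in $L^2(0,t;H^\alpha)$, again by \eqref{pos}.
\end{proof}

The choice $\beta(z)=2z$ gives the energy equality
\begin{equation}\label{energy}
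\|\theta(t)\|_2^2+2\int_0^t\|\Lambda^\alpha\theta\|_2^2\,d\tau=\|\theta_0\|_2^2 .
\end{equation}

\section{$L^2$ decay for data in $L^2$}\label{s:l2}

\subsection{Proof of Theorem \ref{t1}}
For $\lambda>0$ let
\[
H_\lambda(z)=z^2-(|z|-\lambda)_+^2=
\begin{cases}z^2,&|z|\le\lambda,\\ 2\lambda|z|-\lambda^2,&|z|>\lambda.\end{cases}
\]
Then $H_\lambda'=2T_\lambda$ is admissible and $H_\lambda(z)\le\min(z^2,2\lambda|z|)$. By Lemma \ref{l:main}, $\int H_\lambda(\theta(t))\le\int H_\lambda(\theta_0)$, and therefore
\begin{equation}\label{split}
\|\theta(t)\|_2^2\le\int\min(\theta_0^2,\,2\lambda|\theta_0|)\,dx+\int(|\theta(t)|-\lambda)_+^2\,dx .
\end{equation}
By \eqref{energy}, $\|\theta(t)\|_2$ decreases to a limit $\ell$, and $\|\Lambda^\alpha\theta(t_n)\|_2\to0$ along some sequence $t_n\to\infty$. By the Sobolev embedding $\dot H^{1/3}\subset L^3$ and interpolation,
\[
\int(|\theta(t_n)|-\lambda)_+^2\,dx\le\frac{\|\theta(t_n)\|_3^3}{\lambda}
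\le\frac C\lambda\,\|\theta_0\|_2^{3-\frac1\alpha}\,\|\Lambda^\alpha\theta(t_n)\|_2^{\frac1\alpha}\longrightarrow0 .
\]
Thus $\ell^2\le\int\min(\theta_0^2,2\lambda|\theta_0|)\,dx$ for every $\lambda>0$. Letting $\lambda\to0$, dominated convergence gives $\ell=0$. \qed

\subsection{Proof of Theorem \ref{t2}}
Fix a Schwartz function $f$ with $\|f\|_2=r$ and let $\theta_0(x)=\mu f(\mu x)$, so that $\|\theta_0\|_2=r$. By \eqref{energy}, $\|\theta\|_2\le r$ and $\|u\theta\|_1\le r^2$. Taking $\varphi=\theta_0$ in \eqref{weak},
\[
r\|\theta(T)\|_2\ge\langle\theta(T),\theta_0\rangle
\ge r^2-T\big(r^2\mu^2\|\nabla f\|_\infty+r\mu^{2\alpha}\|\Lambda^{2\alpha}f\|_2\big).
\]
The right hand side exceeds $(1-\eps)r^2$ when $\mu$ is small. \qed

\section{$L^2$ decay for data in $L^p\cap L^2$, $1\le p<2$}\label{s:lp}

Let $\theta$ be a weak solution and put $w_\lambda=\theta-T_\lambda(\theta)$, so that $|w_\lambda|=(|\theta|-\lambda)_+$.

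If $\Phi\ge0$ is convex and $\Phi(0)=0$, it is the increasing limit of its Moreau envelopes $\Phi_k(z)=\inf_y\{\Phi(y)+k(z-y)^2\}$, which vanish at $0$ and have admissible derivatives. So $\int\Phi(\theta(t))$ is non-increasing, by Lemma \ref{l:main} and monotone convergence. In particular, for $1\le p<\infty$,
\begin{equation}\label{max}
\|\theta(t)\|_p\ \text{ and }\ \|w_\lambda(t)\|_1\ \text{ are non-increasing in }t .
\end{equation}
Also, since $(|z|-\lambda)_+\le\lambda^{1-p}|z|^p$,
\begin{equation}\label{cheb}
\|w_\lambda(0)\|_1\le\lambda^{1-p}\|\theta_0\|_p^p .
\end{equation}
The case $p=2$ shows that $w_\lambda(t)$ is always integrable.

\begin{Lemma}\label{l:nash}
For $0\le s<t$ and $\lambda>0$,
\[
\|w_\lambda(t)\|_2^2\le C_0\,(t-s)^{-\frac1\alpha}\,\|w_\lambda(s)\|_1^2,\qquad C_0=C_0(\alpha).
\]
\end{Lemma}

\begin{proof}
Let $y=\|w_\lambda\|_2^2$ and $M=\|w_\lambda(s)\|_1$; we may assume $y(t)>0$. By Lemma \ref{l:main} with $\beta(z)=z-T_\lambda(z)$, and by \eqref{pos}, $y$ is absolutely continuous and
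\[
y'=-2\D(w_\lambda,w_\lambda)-2\D(w_\lambda,T_\lambda(\theta))\le-2\|\Lambda^\alpha w_\lambda\|_2^2 .
\]
Plancherel's theorem gives $\|f\|_2^2\le\rho^2\|f\|_1^2+\rho^{-2\alpha}\|\Lambda^\alpha f\|_2^2$ for all $\rho>0$. Optimizing in $\rho$ yields Nash's inequality $\|f\|_2^{2+2\alpha}\le C\|f\|_1^{2\alpha}\|\Lambda^\alpha f\|_2^2$. Together with \eqref{max}, it shows that $(y^{-\alpha})'\ge cM^{-2\alpha}$ on $(s,t)$. Integration completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We have $\min(z^2,2\lambda|z|)\le2\lambda^{2-p}|z|^p$. So \eqref{split}, Lemma \ref{l:nash} and \eqref{cheb} give
\[
\|\theta(t)\|_2^2\le2\lambda^{2-p}\|\theta_0\|_p^p+C_0\,t^{-\frac1\alpha}\lambda^{2-2p}\|\theta_0\|_p^{2p}.
\]
With $\lambda=t^{-\frac1{\alpha p}}\|\theta_0\|_p$, this becomes
\[
\|\theta(t)\|_2^2\le(2+C_0)\,t^{-\frac1\alpha(\frac2p-1)}\|\theta_0\|_p^2 .
\]
For $t\le1$ use $\|\theta(t)\|_2\le\|\theta_0\|_2$ instead. \qed

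\section{$L^q$ decay}\label{s:lq}

\subsection{Proof of Theorem \ref{t5}}
We prove a more general estimate.

\begin{Lemma}\label{l:pq}
Let $\theta_0\in L^2\cap L^p$ with $1\le p<\infty$. Every weak solution satisfies
\[
\|\theta(t)\|_q\le C(\alpha)\,t^{-\frac1\alpha(\frac1p-\frac1q)}\|\theta_0\|_p,\qquad p\le q\le\infty .
\]
\end{Lemma}

\begin{proof}
By \eqref{max} and interpolation it is enough to treat $q=\infty$, and we may assume $\theta_0\ne0$. Put
\[
\lambda_k=(2-2^{-k})\lambda,\qquad t_k=(1-2^{-k})t,\qquad M_k=\|w_{\lambda_k}(t_k)\|_1 .
\]
Since $|w_{\lambda_{k+1}}|\le w_{\lambda_k}^2/(\lambda_{k+1}-\lambda_k)$ and $\frac1\alpha<2$, Lemma \ref{l:nash} on $[t_k,t_{k+1}]$ gives
\[
M_{k+1}\le8^{k+1}AM_k^2,\qquad A=C_0\lambda^{-1}t^{-\frac1\alpha}.
\]
Choose $\lambda^p=64\,C_0t^{-1/\alpha}\|\theta_0\|_p^p$. Then $64AM_0\le1$ by \eqref{cheb}, and $M_k\le8^{-k}M_0$ by induction. By \eqref{max}, $\|w_{2\lambda}(t)\|_1\le M_k$ for every $k$. Hence $\|\theta(t)\|_\infty\le2\lambda$.
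\end{proof}

The first estimate of Theorem \ref{t5} is the case $p=2$. It implies the second because, for $q\ge m$,
\[
\Big(\frac1q\,\frac{4\alpha-3}{\alpha(2\alpha-1)}-1+\frac1{2\alpha}\Big)+\frac1\alpha\Big(\frac12-\frac1q\Big)
=\frac{1-\alpha}{\alpha}\Big(1-\frac mq\Big)\ge0 . \qed
\]

\subsection{Proof of Theorem \ref{t4}}
Let $K_t$ be the kernel of $e^{-t\Lambda^{2\alpha}}$. The integral form of \eqref{qg} is
\begin{equation}\label{mild}
\theta(t)=K_{t-s}*\theta(s)-\int_s^t\nabla K_{t-\tau}*(u\theta)(\tau)\,d\tau,\qquad0\le s<t .
\end{equation}
Weak solutions satisfy it, as one sees by testing with $K_{t-\tau}*\varphi$. We use two standard facts. The Riesz transforms are bounded on $L^q$ for $1<q<\infty$. Also $K_1,\nabla K_1\in L^1\cap L^\infty$, so that by scaling and Young's inequality (see \cite{W})
\begin{equation}\label{kernel}
\|\nabla K_t*f\|_q\le Ct^{-\frac1{2\alpha}-\frac1\alpha(\frac1a-\frac1q)}\|f\|_a,\qquad1\le a\le q\le\infty .
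\end{equation}
Put $\nu=\sigma(2m)=\frac1{2\alpha m}$, and note that $2\nu=1-\frac1{2\alpha}$.

\begin{Lemma}\label{l:grad}
Suppose $\theta$ solves \eqref{mild} and $\|\theta(t)\|_q\le Nt^{-\sigma(q)}$ for all $t>0$ and all $q\in[m,\infty)$. Then, for these $q$, we have $\theta\in C((0,\infty),W^{1,q})$ and
\[
\|\nabla\theta(t)\|_q\le C(\alpha,q,N)\,t^{-\frac1{2\alpha}-\sigma(q)} .
\]
\end{Lemma}

\begin{proof}
Let $\frac1a=\frac1q+\frac1{2m}$. H\"older's inequality and the boundedness of the Riesz transforms give $\|\delta_h(u\theta)\|_a\le C\|\theta\|_{2m}\|\delta_h\theta\|_q$. Applying $\delta_h$ to \eqref{mild} and using \eqref{kernel}, we get for $0<s<t$
\[
\|\delta_h\theta(t)\|_q\le C|h|(t-s)^{-\frac1{2\alpha}}\|\theta(s)\|_q
+CNs^{-\nu}\int_s^t(t-\tau)^{\nu-1}\|\delta_h\theta(\tau)\|_q\,d\tau .
\]
For $\gamma>0$, the quantity
\[
Y=\sup_{s<t\le(1+\gamma)s}(t-s)^{\frac1{2\alpha}}\|\delta_h\theta(t)\|_q
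\]
is finite. Since $\nu>0$ and $\frac1{2\alpha}<1$, it satisfies $Y\le C|h|\,\|\theta(s)\|_q+CN\gamma^\nu Y$. Fix $\gamma$ so that $CN\gamma^\nu\le\frac12$. As $h$ is arbitrary,
\[
\|\nabla\theta((1+\gamma)s)\|_q\le C(\gamma s)^{-\frac1{2\alpha}}\|\theta(s)\|_q\qquad\text{for all }s>0,
\]
which is the stated bound.

Used with exponent $2q$, this bound shows that $F=u\cdot\nabla\theta$ is locally bounded from $(0,\infty)$ to $L^q$. The integrand in \eqref{mild} equals $K_{t-\tau}*F(\tau)$. The map $t\mapsto K_t$ is continuous from $(0,\infty)$ to $W^{1,1}$, with norm at most $C(1+t^{-1/(2\alpha)})$, which is integrable at $0$. So for $s>0$ the right hand side of \eqref{mild} is continuous in $t>s$ with values in $W^{1,q}$.
\end{proof}

If $\theta_0\in L^2\cap L^m$, the theorem follows from Lemma \ref{l:pq} with $p=m$ and Lemma \ref{l:grad}.

For general $\theta_0\in L^m$, let $\theta^n$ be a weak solution with datum $\theta_0\mathbf 1_{\{|x|<n\}}$, which lies in $L^2\cap L^m$ because $m\ge2$. The bounds of both lemmas hold uniformly in $n$. Since $\theta^n$ is bounded in $L^m$ and $u^n\theta^n$ in $L^{m/2}$, \eqref{weak} shows that $t\mapsto\langle\theta^n(t),\varphi\rangle$ is Lipschitz, uniformly in $n$, for each test function $\varphi$. Along a subsequence, then, $\theta^n(t)$ converges weakly in $L^m$ for every $t\ge0$, to a weakly continuous limit $\theta(t)$ with $\theta(0)=\theta_0$.

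For fixed $t>0$ the sequence $\theta^n(t)$ is bounded in $W^{1,2m}$. So it converges locally uniformly, while $u^n(t)\to u(t)$ weakly in $L^{2m}$. It follows that $u^n\theta^n(t)\to u\theta(t)$ weakly in $L^m$, with norms at most $Ct^{-2\nu}$. As $2\nu<1$, we can pair \eqref{mild} with a test function and pass to the limit by dominated convergence. The limit $\theta$ solves \eqref{mild} and inherits the bounds $\|\theta(t)\|_q\le C\|\theta_0\|_mt^{-\sigma(q)}$. Lemma \ref{l:grad} now applies to $\theta$ and finishes the proof. \qed

\end{document}
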